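# A short proof that uniserial varieties are charts of a Grassmannian of submodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bongartz and Huisgen-Zimmermann proved that the variety $V_p$ of uniserial modules with mast $p$ is isomorphic to an affine open subset of a Grassmannian of submodules. We give a short, self-contained proof by writing down both directions of the isomorphism. One is a product of matrices, and the other is evaluation of a linear map. We also deduce the remaining results of their paper.

## 1. The theorem

Let $K$ be an algebraically closed field. Let $\Lambda=K\Gamma/I$, where $\Gamma$ is a finite quiver and $I$ is an admissible ideal, and let $J$ be the radical of $\Lambda$. Modules are left modules, the path $qr$ means "$q$ after $r$", and $t(\alpha)$ is the endpoint of an arrow $\alpha$. Varieties are reduced but may be reducible.

Fix a path $p$ of length $l$ through the vertices $e=e(0),\dots,e(l)$. Let $p_i$ be its initial subpath of length $i$, and put
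$$P=\Lambda e,\qquad A=Kp_0+\dots+Kp_l\subseteq P.$$
We recall the definitions from [BH1].

**The Grassmannian side.** Let $\mathrm{Gr}$ be the Grassmannian of subspaces of codimension $l+1$ in $P$, and let $\mathrm{Gr}^\Lambda\subseteq \mathrm{Gr}$ be the set of submodules. Put
$$\mathcal G(p)=\{C\in \mathrm{Gr}^\Lambda : P=A\oplus C\}.$$
This set is called $\mathcal G\text{-Uni}(p)$ in [BH1].

**The coordinate side.** For an arrow $\alpha$ and $0\le j\le l$, let
$$T(\alpha,j)=\{i : j<i\le l,\ e(i)=t(\alpha)\}.$$
The pair $(\alpha,p_j)$ is a *detour* if $\alpha p_j$ is a path outside $I$, is not an initial subpath of $p$, and $T(\alpha,j)\neq\emptyset$. A path starting at $e$ is a *route* if its vertex sequence is a subsequence of $(e(0),\dots,e(l))$, and a *non-route* otherwise.

A uniserial module $U$ has *mast* $p$ if $\dim U=l+1$ and $pU\ne0$. A *top element* of $U$ is an element $x\in eU\setminus JU$. By the Lemma in Section 3, such a pair $(U,x)$ determines unique scalars with
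$$\alpha p_jx=\sum_{i\in T(\alpha,j)}k_i(\alpha,p_j)\,p_ix\qquad\text{for every detour }(\alpha,p_j).$$
They form a tuple $k(U,x)\in\mathbb A^N$, where $N$ is the number of these scalars. Let $V_p\subseteq \mathbb A^N$ be the set of all such tuples.

For $k\in V_p$, let $\psi_p(k)$ be the submodule of $P$ generated by the non-routes and the elements
$$\alpha p_j-\sum_{i\in T(\alpha,j)}k_i(\alpha,p_j)\,p_i,\qquad(\alpha,p_j)\text{ a detour}.\tag{1}$$

**Theorem** ([BH1, Theorem A]). *The set $\mathcal G(p)$ is the intersection of the closed subvariety $\mathrm{Gr}^\Lambda$ with a principal affine open subset of $\mathrm{Gr}$. In particular, it is an affine open subvariety of $\mathrm{Gr}^\Lambda$. The set $V_p$ is closed in $\mathbb A^N$, and $\psi_p$ is an isomorphism of varieties $V_p\to\mathcal G(p)$.*

## 2. Previous work and what is new

Huisgen-Zimmermann [H1] introduced $V_p$. Using an iterated substitution procedure on paths, she showed that it is a variety and that $P/\psi_p(k)$ is uniserial with mast $p$. The proof in [BH1] takes these facts as input and checks that $\psi_p$ is bijective. It then:

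1. extends the $p_i$ to a basis of $P$ in three stages, subject to a length-maximality condition;
2. expresses all routes polynomially in selected detour coordinates, by descending induction;
3. replaces $V_p$ by its projection to those coordinates;
4. recovers the coordinates by expanding an exterior product.

The theorem is used in [BH2]. It was later extended from masts to the "skeleta" of more general modules in [H2] and [H3, Theorems 3.12 and 3.17]. For algebras without relations, analogous charts on non-commutative Hilbert schemes were constructed by Reineke [R] and Engel–Reineke [ER].

**What is new here is the proof.** It needs none of the four steps above and no result from [H1]. Its only geometric input is the standard affine atlas of a Grassmannian.

The four steps deal with the fact that the elements $\alpha p_j$ may be linearly dependent in $P$, so that they cannot all belong to a basis. We describe a point of the chart by its quotient map $\pi$, rather than by a basis of its kernel. The detour coordinates are then entries of the vectors $\pi(\alpha p_j)$, and dependence among them does not matter.

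Describing a module by its multiplication matrices in a basis of paths is a familiar idea, as in [R, ER] and the theory of border bases. The particular matrices used below occur in [BH1, Section 3], where they are introduced after the theorem has been proved. We use them to prove it.

The comparison above is with [H1, BH1], the most direct earlier proof I know. Section 5 shows that the present argument also covers skeleta without further ideas.

## 3. Proof of the theorem

**Lemma.** *Let $U$ be a $\Lambda$-module with $\dim U=l+1$ and $pU\neq0$. Then $U$ is uniserial. For every top element $x$ and every $i$, the vectors $p_ix,\dots,p_lx$ form a basis of $J^iU$.*

*Proof.* Since $J$ is nilpotent and $J^lU\ne0$, the chain $U\supset JU\supset\dots\supset J^{l+1}U$ is strictly decreasing. Hence its layers are one-dimensional, $J^{l+1}U=0$, and $U$ is uniserial. From $U=Kx+JU$ we get $px\neq0$. Therefore $p_ix\notin J^{i+1}U$, so $p_ix$ spans the $i$-th layer. ∎

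In particular,
$$\alpha p_jx\in t(\alpha)J^{j+1}U=\operatorname{span}\{p_ix: i\in T(\alpha,j)\},\tag{2}$$
which justifies the definition of $k(U,x)$.

If the $p_i$ are linearly dependent in $P$, then $V_p$ is empty by the Lemma and $\mathcal G(p)$ is empty for dimension reasons. So assume that they are independent. Let $B$ be a vector space with basis $b_0,\dots,b_l$.

### Step 1. The standard chart

The complements of $A$ form a principal affine open subset of $\mathrm{Gr}$. The map $\pi\mapsto\ker\pi$ identifies this subset with the affine space
$$H=\{\pi\in\operatorname{Hom}_K(P,B):\ \pi(p_i)=b_i\text{ for all }i\}.$$
This is the usual chart by graphs [Ha, Lecture 6]. Indeed, if $\iota:B\to A$ sends $b_i$ to $p_i$ and $W$ is a fixed complement of $A$, then $\ker\pi$ is the graph of $-\iota\pi|_W$.

The subspace $\ker\pi$ is a submodule exactly when $\pi(\lambda(z-\iota\pi z))=0$ for all $\lambda\in\Lambda$ and $z\in P$. These equations are polynomial in $\pi$, and the same description applies in every standard chart. Thus $\mathrm{Gr}^\Lambda$ is closed, and $\mathcal G(p)=H\cap \mathrm{Gr}^\Lambda$ is an affine open subset of it.

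### Step 2. The matrices

For any $k\in\mathbb A^N$, make $B$ into a $K\Gamma$-module $M_k$ by placing $b_i$ at the vertex $e(i)$ and setting
$$
\alpha b_j=\begin{cases}
b_{j+1}&\text{if $\alpha p_j$ is the path }p_{j+1},\\
\sum_{i\in T(\alpha,j)}k_i(\alpha,p_j)\,b_i&\text{if }(\alpha,p_j)\text{ is a detour},\\
0&\text{otherwise.}
\end{cases}\tag{3}
$$
Then $p_ib_0=b_i$. In the third case of (3), either $\alpha p_j=0$ in $\Lambda$ or $T(\alpha,j)=\emptyset$. Comparing (3) with (2) therefore gives:

> $(*)$ If $k=k(U,x)$, then $p_ix\mapsto b_i$ is an isomorphism of $K\Gamma$-modules $U\to M_k$.

Conversely, if $IM_k=0$, then the Lemma shows that $M_k$ is a uniserial $\Lambda$-module with mast $p$, and $k(M_k,b_0)=k$. Hence
$$V_p=\{k\in\mathbb A^N: IM_k=0\}.\tag{4}$$
This set is closed, because each element of $K\Gamma$ acts on $M_k$ by a matrix whose entries are polynomials in $k$.

### Step 3. Two inverse morphisms

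For $k\in V_p$, define a $\Lambda$-linear map
$$\pi_k:P\to M_k,\qquad z\mapsto zb_0.$$
It lies in $H$ and its kernel is a submodule. Its value on a path is a product of the matrices (3) applied to $b_0$, and so is polynomial in $k$. Since paths span $P$, the map $k\mapsto\pi_k$ is a morphism $V_p\to\mathcal G(p)$.

In the other direction, define $\kappa:H\to\mathbb A^N$ by
$$\kappa(\pi)_i(\alpha,p_j)=\text{the coefficient of $b_i$ in }\pi(\alpha p_j).$$
This is linear in $\pi$, and $\kappa(\pi_k)=k$ by (3).

Now let $\pi\in\mathcal G(p)$. Put $U=P/\ker\pi$ and let $x$ be the class of $e$. Since $\pi(p)\neq0$, the Lemma shows that $U$ is uniserial with mast $p$. The bijection $U\to B$ induced by $\pi$ sends $p_ix$ to $b_i$. Thus $k:=\kappa(\pi)$ equals $k(U,x)$ and lies in $V_p$. By $(*)$, the map $\pi:P\to M_k$ is $\Lambda$-linear. It sends $e$ to $b_0$, so $\pi=\pi_k$.

Hence $k\mapsto\ker\pi_k$ is an isomorphism $V_p\to\mathcal G(p)$ with inverse $\kappa$.

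### Step 4. This isomorphism is $\psi_p$

Let $k\in V_p$ and $D=\psi_p(k)$. The elements (1) kill $b_0$ by (3). Each arrow $\alpha$ sends $b_j$ into the span of the $b_i$ with $i>j$ and $e(i)=t(\alpha)$. So a path that does not kill $b_0$ is a route. It follows that $D\subseteq\ker\pi_k$.

Every $\alpha p_j$ lies in $A+D$. This is clear in the first two cases of (3). In the third, $\alpha p_j$ is zero in $\Lambda$ or is a non-route, because a route of length $j+1$ ends at some $e(i)$ with $i>j$. Thus $A+D$ is a submodule containing $e$, and
$$A+D=P=A\oplus\ker\pi_k.$$
Together with $D\subseteq\ker\pi_k$, this gives $D=\ker\pi_k$. The theorem is proved. ∎

## 4. The remaining results of [BH1]

Let $\Phi_p(k)$ be the isomorphism class of $P/\psi_p(k)\cong M_k$.

### Gluing and invariance (Corollaries B and C)

Let $\mathbb S$ be the sequence of simple modules at $e(0),\dots,e(l)$. Let $\mathcal G(\mathbb S)$ be the set of $C\in\mathrm{Gr}^\Lambda$ for which $P/C$ is uniserial with composition factors $\mathbb S$, in this order from the top.

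Every such quotient has a mast. So, by the Lemma, $\mathcal G(\mathbb S)$ is the union of the $\mathcal G(p)$, where $p$ runs over the paths through $e(0),\dots,e(l)$. It is therefore quasi-projective, and the $V_p$ form a cover by principal affine open sets.

Suppose an algebra isomorphism $f:\Lambda\to\Lambda'$ carries $\mathbb S$ to $\mathbb S'$. By uniqueness of projective covers, there is an $f$-semilinear bijection $P\to P'$. The induced isomorphism of Grassmannians restricts to $\mathcal G(\mathbb S)\cong\mathcal G(\mathbb S')$.

Each irreducible component of a $V_p$ is dense and open in a component of $\mathcal G(\mathbb S)$, and every component of $\mathcal G(\mathbb S)$ arises in this way. This gives the birational correspondence between the components for $\Lambda$ and those for $\Lambda'$. Here components in different charts are counted once when they have the same closure in $\mathcal G(\mathbb S)$.

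### The matrix model (Theorem D)

Let $\operatorname{Mod}^{l+1}_\Lambda$ be the variety of $\Lambda$-module structures on $B$. Let $\operatorname{Rep}(p)$ consist of the structures in which $b_i$ lies at the vertex $e(i)$, the arrows act by strictly lower triangular matrices, and the $i$-th arrow of $p$ sends $b_{i-1}$ to $b_i$.

By the Lemma, $(*)$ and (4), these are exactly the $M_k$ with $k\in V_p$. The map $k\mapsto M_k$ is affine-linear, and its inverse is a coordinate projection. So $V_p\cong\operatorname{Rep}(p)$, compatibly with isomorphism classes.

### Closed fibres and degenerations (Corollary F and Proposition E)

The proof in [BH1] uses a cancellation theorem for degenerations, and the one in [BH2] uses a unipotent group action. We keep the Hom-dimension count of [BH1] but apply it to radicals instead of socle quotients. Neither tool is then needed.

**Proposition.** *The fibres of $\Phi_p$ are closed. If a module $U$ degenerates to a uniserial module $U'$, then $U\cong U'$.*

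*Proof.* We prove the first claim by induction on $l$. For $l=0$, the variety $V_p$ is a point. For $l>0$, write $p=p'\gamma$ with $\gamma$ an arrow. The module $JM_k$ has basis $b_1,\dots,b_l$ and mast $p'$. The map
$$V_p\to V_{p'},\qquad k\mapsto k(JM_k,b_1),$$
reads off matrix entries, so it is a morphism.

Let $k$ lie in the closure of the fibre over $U$. By induction, $JM_k\cong JU$. The space $\operatorname{Hom}_\Lambda(U,M_k)$ is the kernel of a matrix depending polynomially on $k$, so its dimension is upper semicontinuous. Hence
$$\dim\operatorname{Hom}_\Lambda(U,M_k)\ge\dim\operatorname{End}_\Lambda(U)>\dim\operatorname{Hom}_\Lambda(U,JU)=\dim\operatorname{Hom}_\Lambda(U,JM_k).$$
Some homomorphism $U\to M_k$ therefore has image not contained in the unique maximal submodule $JM_k$. It is surjective, and hence an isomorphism. This proves the first claim.

For the second, let $U'\in\operatorname{Mod}_\Lambda^{l+1}$ have mast $p$ and lie in the closure of the orbit $O$ of $U$. Choose $v\in B$ with $pv\ne0$ in $U'$. Let $\Omega$ be the open set of module structures $X$ in which $pv\neq0$.

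In each $X\in\Omega$, the vector $ev$ is a top element and the $p_iv$ form a basis. By Cramer's rule, $X\mapsto k(X,ev)$ is a morphism $\Omega\to V_p$, and it preserves isomorphism classes by $(*)$. It sends $O\cap\Omega$ into a single fibre of $\Phi_p$. That fibre is closed and $U'$ lies in the closure of $O\cap\Omega$, so $U'\cong U$. ∎

## 5. Two complements

**The original equations.** In [H1], detours are not required to satisfy $\alpha p_j\notin I$. Section 3 holds verbatim with that convention, and the extra coordinates vanish on $V_p$.

In that paper $V_p$ is defined by equations. One rewrites each $z\in I$ as $\sum_i\tau_i(k)p_i$, modulo the left ideal generated by the elements (1) and all paths that are not routes, and sets the polynomials $\tau_i$ equal to zero. As in Step 4, these generators kill $b_0\in M_k$ for every $k\in\mathbb A^N$. So $zb_0=\sum_i\tau_i(k)b_i$, and the equations say $Ib_0=0$. Since $I$ is two-sided and $b_0$ generates $M_k$, this is condition (4). The theorem therefore holds for either definition of $V_p$.

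**Skeleta.** Let $P=\bigoplus_r\Lambda z_r$ be a finitely generated projective module, where each $z_r$ is a copy of a vertex idempotent. Let $\sigma$ be a finite set of paths $qz_r$ that contains every $z_r$ and is closed under initial subpaths. Let $\mathfrak{Grass}(\sigma)$ be the set of submodules $C$ such that, for every $i$, the members of $\sigma$ of length $i$ give a basis of $J^i(P/C)/J^{i+1}(P/C)$.

Define $M_k$ on a basis $(b_u)_{u\in\sigma}$, placing $b_u$ at the endpoint of $u$. Put $\alpha b_u=b_{\alpha u}$ if $\alpha u\in\sigma$. If $\alpha u$ is a path outside $\sigma$, put
$$\alpha b_u=\sum_v k_v(\alpha,u)\,b_v,$$
where $v$ runs over the members of $\sigma$ that are longer than $u$ and end at $t(\alpha)$. Let $V_\sigma=\{k:IM_k=0\}$. For $k\in V_\sigma$, let $\pi_k:P\to M_k$ be the homomorphism with $z_r\mapsto b_{z_r}$.

Arrows raise length and $\pi_k(u)=b_u$, so $J^iM_k$ is spanned by the $b_u$ with $u$ of length at least $i$. Thus $\ker\pi_k\in\mathfrak{Grass}(\sigma)$. Conversely, for $C\in\mathfrak{Grass}(\sigma)$, the defining condition gives the analogue of (2). So $u+C\mapsto b_u$ is an isomorphism $P/C\to M_k$ for a unique $k\in V_\sigma$, and $C=\ker\pi_k$.

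As in Step 3, $\pi_k$ is polynomial in $k$, and $k$ is read off linearly from the vectors $\pi_k(\alpha u)$. Hence $V_\sigma\cong\mathfrak{Grass}(\sigma)$.
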